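\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mS}{\mathbb S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Om}{\Omega}
\newcommand{\df}[1]{{\bf #1}}
\newcommand{\mco}{\operatorname{co}^{\rm mat}}
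\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\renewcommand{\subset}{\subseteq}

\title[The Minkowski--Weyl problem for free spectrahedra]{The Minkowski--Weyl problem for free spectrahedra, rational extensions and elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The polar dual of a polyhedron is a polyhedron, but the polar dual of a free spectrahedron is usually not a free spectrahedron. This article characterizes the complex free spectrahedra for which it is, or equivalently, the operator systems in $M_d$ whose duals embed in a matrix algebra. The property holds if and only if Arveson's extension theorem for the system can be implemented by a free rational formula. It also holds if and only if the extension of maximal determinant dominates all other extensions up to a dimension free constant. When it holds, the absolute extreme points have total size at most $d^{8d^2}$, and sizes exponential in $d$ do occur. Whether two given free spectrahedra are polar to each other is settled by one semidefinite program of polynomial size. Consequently the property is semialgebraic and decidable.

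As an application, the matrix unknowns in a linear matrix inequality with arbitrary constant term can be eliminated, leaving a linear matrix inequality, exactly when there is a free rational formula for a solution. Whether this is the case is decidable.
\end{abstract}

\maketitle

\section{Introduction}

Free spectrahedra, the matricial solution sets of linear matrix inequalities (LMIs), are the polyhedra of matrix convexity. Its polytopes are the matrix convex hulls of finitely many matrix tuples. The free polar dual interchanges the two classes \cite{EW97,HKM17}. In classical convexity the two classes agree, by the theorem of Minkowski and Weyl, and Fourier--Motzkin elimination passes from one description to the other. In matrix convexity they differ, and one would like to know which sets belong to both. In the language of operator systems, the problem is to say which subsystems of a matrix algebra have a dual that is again a subsystem of a matrix algebra. In the language of systems engineering, it is to say when matrix unknowns can be eliminated from a dimension free LMI, as they are in Parrott's theorem \cite{Par78}, the projection lemma \cite{GA94} and chordal matrix completion \cite{GJSW84}.

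Evert, Helton, Klep and McCullough \cite{EHKM} tied this problem to extreme points. They proved that the polar dual of a bounded free spectrahedron $K$ is a free spectrahedron exactly when finitely many absolute extreme points span $K$. When the coefficients are real, this forces the first level of $K$ to be a polyhedron; the complex case was left open in \cite[Section 8]{EHKM}. Fritz, Netzer and Thom \cite{FNT17} settled the case of minimal operator systems over polyhedral cones. Over the complex numbers there are non-polyhedral examples. Some come from chordal graphs \cite{GvS23}, and Evert and Passer \cite{EP25}, who remark on how few examples are known, found others, among them a self-dual free spectrahedron over the ball in $\mathbb R^3$. Further operator systems are examined in \cite{BN21}, and \cite{DN25} approaches such questions through factorizations of slack operators. On the side of elimination, projections of free spectrahedra need not be free semialgebraic \cite{HM12}; see also \cite{DNT17}. There is an algorithm that recognizes free spectrahedra among sets defined by a free polynomial \cite{HKMV21}, but a polar dual comes with no such polynomial.

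In this article we solve the problem for arbitrary complex free spectrahedra, in the sense that we give intrinsic necessary and sufficient conditions and a decision procedure. There are two obstacles to such a procedure. Equality of two matrix convex sets is a statement about all matrix sizes, and nothing evidently limits the size of the dual pencil. The first is removed by a single rational inequality (Theorem \ref{thm:test}). The second is removed by a reflection that exchanges points of a free spectrahedron with points of its dual (Theorem \ref{thm:size}).

The rest of this introduction fixes terminology and states the results.

\subsection{Notation}
Let $M_n$ denote the complex $n\times n$ matrices and $\mS_n^g$ the $g$-tuples of self-adjoint elements of $M_n$, where $g\ge1$. Such a tuple has \df{size} $n$. For $A\in\mS_d^g$ and $X\in\mS_n^g$ put
\[
 \Lambda_A(X)=\sum_{l=1}^g A_l\otimes X_l,\qquad L_A(X)=I-\Lambda_A(X).
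\]
The \df{free spectrahedron} $\cD_A=(\cD_A(n))_n$ consists of the tuples $X$ with $L_A(X)\succeq0$. The \df{polar dual} $K^\circ$ of a set $K$ of tuples consists of the tuples $Y$ with $L_Y(X)\succeq0$ for all $X\in K$. The \df{matrix convex hull} $\mco(\Om)$ of a tuple $\Om$ consists of the tuples $V^*(\Om\otimes I)V$ with $V$ an isometry. Interiors are taken level by level.

A point $X\in \cD_A$ is an \df{Arveson boundary point} if $X=V^*X'V$, with $X'\in\cD_A$ and $V$ an isometry, implies $VX=X'V$. The irreducible Arveson boundary points are the \df{absolute extreme points} \cite[Theorem 1.1]{EHKM}.

A \df{free rational expression} is built from self-adjoint variables and scalar matrices by sums, products, block matrices and inverses. It is \df{defined} at a matrix tuple if all the inverses in it exist there. We call a function on a set of tuples of varying sizes \df{rational} if it is given by one such expression, defined at every point of the set.

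We write $\Phi$ for the ampliations $\Phi\otimes{\rm id}$ of a linear map $\Phi$, and we omit identity tensor factors when no confusion can result.

\subsection{Free spectrahedra with spectrahedral duals}
If $\cD_A$ is unbounded, then $0$ is not interior to $\cD_A^\circ$, which is therefore not a free spectrahedron. So assume $\cD_A$ is bounded. In this case $\cD_A^\circ=\mco(A)$. For $W=(W_{ij})\in M_d\otimes M_n$ and $C\in M_d$ let
\[
 W[C]=\sum_{i,j}C_{ij}W_{ij}\in M_n .
\]
Thus $W$ is the Choi matrix of the map $C\mapsto W[C]$. For $Y\in\mS^g_n$ the set
\[
 \cF_A(Y)=\{W\in M_d\otimes M_n:\ W\succeq0,\ W[I]=I,\ W[A_l]=Y_l\text{ for }1\le l\le g\}
\]
parametrizes the unital completely positive extensions to $M_d$ of the assignment $A_l\mapsto Y_l$. It is nonempty exactly when $Y\in\cD_A^\circ$. It contains a positive definite matrix exactly when $Y$ is an interior point, and it then has a unique element $W_Y$ of maximal determinant.

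The following is our main result.

\begin{theorem}\label{thm:main}
Suppose $A\in\mS_d^g$ and $\cD_A$ is bounded. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item\label{it:dual} $\cD_A^\circ$ is a free spectrahedron.
\item\label{it:size} $\cD_A^\circ=\cD_\Om$ for a tuple $\Om$ of size at most $d^{8d^2}$.
\item\label{it:rat} There is a rational function $W$ on the interior of $\cD_A^\circ$ such that $W(Y)$ is a positive definite element of $\cF_A(Y)$ for every $Y$.
\item\label{it:det} There is a constant $\kappa$ such that $W\preceq\kappa W_Y$ for every interior point $Y$ of $\cD_A^\circ$, of any size, and every $W\in\cF_A(Y)$.
\end{enumerate}
\end{theorem}

The equivalence of item \eqref{it:dual} with items \eqref{it:rat}, \eqref{it:size} and \eqref{it:det} is proved in Sections \ref{sec:rat}, \ref{sec:size} and \ref{sec:det} respectively. Exponential growth in item \eqref{it:size} cannot be avoided: in Proposition \ref{prop:exp} every $\Om$ has size at least $2^{d/3+1}-1$.

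\subsection{Recognizing polar pairs}
Given $\Om\in\cD_A(m)$, define $\Phi_{A,\Om}:M_m\to M_d$ by
\[
 \Phi_{A,\Om}(Z)=Z[I]\,I-\sum_{l=1}^g Z[\Om_l]\,A_l .
\]
Its Choi matrix is $L_\Om(A)\succeq0$, so it is completely positive. The adjoint of a map $\Phi$ with respect to the trace is denoted $\Phi^*$.

\begin{theorem}\label{thm:test}
Suppose $A\in\mS_d^g$, the set $\cD_A$ is bounded, $\Om\in\cD_A(m)$, and $I,\Om_1,\dots,\Om_g$ are linearly independent. Let $\Phi=\Phi_{A,\Om}$ and $h=\rank L_A(\Om)$. Then $\cD_A^\circ=\cD_\Om$ if and only if
\[
 L_A(X)\preceq h\,\Phi\Big(\Phi^*\big(L_A(X)^{-1}\big)^{-1}\Big)
\]
on the interior of $\cD_A$. This condition is equivalent to the feasibility of an explicit semidefinite program of size polynomial in $d$ and $m$.
\end{theorem}

Both hypotheses on $\Om$ are necessary for $\cD_A^\circ=\cD_\Om$. Under them, what has to be tested is that $L_Y(X)\succeq0$ for all $X\in\cD_A$ and $Y\in\cD_\Om$. In general, positivity of a bilinear pencil on a product of two free spectrahedra is undecidable, since it includes the problem of bounding the entangled value of a nonlocal game \cite{JNVWY}.

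\begin{cor}\label{cor:decide}
For each $d$ and $g$, the set of $A\in\mS_d^g$ such that $\cD_A^\circ$ is a free spectrahedron is semialgebraic. There is an algorithm that, given a tuple $A$ with algebraic entries, decides whether $\cD_A^\circ$ is a free spectrahedron and, if it is, computes a defining tuple.
\end{cor}

\subsection{Elimination of matrix unknowns}
For $B\in\mS_d^c$ let $\cE_B(n)$ denote the set of self-adjoint $Q\in M_d\otimes M_n$ for which the inequality
\begin{equation}\label{eq:elim}
 Q+B_1\otimes X_1+\dots+B_c\otimes X_c\succ0
\end{equation}
has a solution $X\in\mS_n^c$. An \df{elimination lemma} of size $m$ for $B$ is a $*$-linear map $\cL:M_d\to M_m$ such that $\cE_B(n)=\{Q:\cL(Q)\succ0\}$ for all $n$. We allow $m=0$, the empty condition. The three classical elimination lemmas mentioned above each come with a rational formula for a solution. This is a general fact, and it has a converse.

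\begin{cor}\label{cor:elim}
A tuple $B\in\mS_d^c$ has an elimination lemma if and only if there is a rational function on $\cE_B$ whose value at each $Q$ is a solution of \eqref{eq:elim}. In that case it has one of size at most $d^{8d^2}$. For $B$ with algebraic entries, the existence of an elimination lemma is decidable.
\end{cor}

\subsection{Reader's Guide}
Section \ref{sec:quot} translates polar duality into a property of a completely positive map and proves Theorem \ref{thm:test}. Section \ref{sec:rat} constructs the rational extension. Section \ref{sec:size}, which does not depend on Section \ref{sec:rat}, bounds the size of the absolute extreme points. Section \ref{sec:det} treats extensions of maximal determinant and completes the proof of Theorem \ref{thm:main}. The two corollaries and the examples are in Section \ref{sec:app}.

\section{Polar Duals and Quotient Maps}\label{sec:quot}

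In this section we prove Theorem \ref{thm:test}. It is a special case of Theorem \ref{thm:quot}, a statement about completely positive maps.

\subsection{The cone of a bounded free spectrahedron}
Suppose $\cD_A$ is bounded. Then no nontrivial real combination of the $A_l$ is positive semidefinite. Hence $A_0:=I,A_1,\dots,A_g$ are linearly independent, and some faithful state on $M_d$ vanishes on $A_1,\dots,A_g$. Let $\cS_A=\spn\{A_0,\dots,A_g\}$. For a subspace $\cS\subset M_d$ write $\cS(n)=\cS\otimes M_n$, and let $\cS(n)^+$ be the set of its positive semidefinite elements.

We use the following known facts \cite[Theorem 4.6]{HKM17}, \cite[Theorem 1.2]{EHKM}. For every $\Om$ the set $\mco(\Om)$ is closed and its polar dual is $\cD_\Om$. Moreover $\cD_A^\circ=\mco(A)$. Consequently
\begin{equation}\label{eq:pair}
 \cD_A^\circ=\cD_\Om\iff \cD_A=\mco(\Om)\iff\cD_\Om=\mco(A).
\end{equation}
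If these conditions hold and $\Om$ has minimal size, then $\Om$ is a direct sum of pairwise inequivalent absolute extreme points of $\cD_A$.

\begin{lemma}\label{lem:cone}
Suppose $\cD_A$ is bounded.
\begin{enumerate}[\rm (1)]
\item\label{it:cone} Each $T\in\cS_A(n)^+$ has the form $(I\otimes f)^*L_A(X)(I\otimes f)$, where $X\in\cD_A$ has size at most $d\rank T$.
\item\label{it:inter} If $\Om$ is an Arveson boundary point of $\cD_A$, if $X\in\cD_A$, and if $(I\otimes f)^*L_A(X)(I\otimes f)\preceq cL_A(\Om)$ for some $c>0$, then $f\Om=Xf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $T=I\otimes T_0-\sum_{l\ge1} A_l\otimes T_l$. Applying the faithful state to the first factor gives $T_0$. Thus $T_0\succeq0$ and $\rank T_0\le d\rank T$. Moreover $T$ vanishes on $\C^d\otimes\ker T_0$, so each $T_l$ vanishes on $\ker T_0$. Factor $T_0=f^*f$ with $f$ onto. Then $T_l=f^*X_lf$ for a tuple $X$, and item \eqref{it:cone} follows.

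For item \eqref{it:inter} rescale $f$ so that $c=1$. The difference of the two sides is $(I\otimes f')^*L_A(X')(I\otimes f')$ with $X'\in\cD_A$. Comparing coefficients shows that the column with entries $f,f'$ is an isometry compressing $X\oplus X'$ to $\Om$. It therefore intertwines these tuples.
\end{proof}

\subsection{A rational test for quotient maps}\label{ssec:psi}
A completely positive map $\Phi:M_m\to M_d$ with range $\cS$ is a \df{quotient map} if $\Phi\big((M_m\otimes M_n)^+\big)=\cS(n)^+$ for every $n$. In this subsection and in Section \ref{sec:rat},
\begin{equation}\label{eq:kraus}
 \Phi(Z)=\sum_{a=1}^hK_aZK_a^*,\qquad \Phi(I)\succ0,\qquad \Phi^*(I)\succ0 .
\end{equation}
The image of the positive semidefinite cone under a completely positive map is closed. Indeed, after compressing to the orthogonal complement of the common kernel of the Kraus operators, the trace of the image controls the trace of the argument.

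For positive definite $T\in M_d\otimes M_n$ put
\[
 \Psi(T)=\Phi^*(T^{-1})^{-1}=\Big(\sum_aK_a^*T^{-1}K_a\Big)^{-1}.
\]
This expression is familiar from operator Sinkhorn scaling \cite{Gur04}. Its role here is that, up to a factor $h$, it is the largest $Z\succeq 0$ with $\Phi(Z)\preceq T$.

\begin{lemma}\label{lem:psi}
Let $T\succ0$.
\begin{enumerate}[\rm (1)]
\item $K_a\Psi(T)K_a^*\preceq T$ for each $a$, and so $\Phi(\Psi(T))\preceq hT$.
\item If $Z\succeq0$ and $\Phi(Z)\preceq T$, then $Z\preceq h\Psi(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The column with entries $T^{-1/2}K_a\Psi(T)^{1/2}$ is an isometry, so each entry is a contraction. This is (1). In (2) each $T^{-1/2}K_aZ^{1/2}$ is a contraction. Hence $Z^{1/2}\Psi(T)^{-1}Z^{1/2}\preceq hI$.
\end{proof}

Let $\cW$ be the space of pairs $(\xi,\eta)\in\C^d\oplus(\C^d)^{h\times h}$ such that $\sum_bK_b^*\eta_{ab}=K_a^*\xi$ for all $a$. For $T\in\cS$ let $\Gamma(T)$ be the compression of $(-T)\oplus hT^{\oplus h^2}$ to $\cW$.

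\begin{theorem}\label{thm:quot}
For $\Phi$ as in \eqref{eq:kraus}, with range $\cS$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Phi$ is a quotient map.
\item $T\preceq h\Phi(\Psi(T))$ for every $n$ and every positive definite $T\in\cS(n)$.
\item $\Gamma$ is completely positive on $\cS$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $T=\Phi(Z)$ with $Z\succeq0$, then $Z\preceq h\Psi(T)$ by Lemma \ref{lem:psi}. Applying $\Phi$ shows that (i) implies (ii).

Assume (ii) and let $T\in\cS(n)$ be positive definite. Define
\begin{equation}\label{eq:iter}
 T^{(0)}=T,\qquad T^{(j+1)}=T^{(j)}-\tfrac1{2h}\Phi\big(\Psi(T^{(j)})\big).
\end{equation}
By Lemma \ref{lem:psi} and (ii),
\begin{equation}\label{eq:decay}
 \tfrac12T^{(j)}\preceq T^{(j+1)}\preceq\big(1-\tfrac1{2h^2}\big)T^{(j)} .
\end{equation}
So the $T^{(j)}$ are positive definite elements of $\cS(n)$ and tend to $0$. The matrices $T-T^{(j)}$ lie in the closed cone $\Phi((M_m\otimes M_n)^+)$, and hence so does $T$. Positive definite elements are dense in $\cS(n)^+$, so (i) holds.

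Finally, the least squares formula gives
\[
 \langle\Psi(T)\zeta,\zeta\rangle=\min\Big\{\sum_b\langle T\eta_b,\eta_b\rangle:\ \sum_bK_b^*\eta_b=\zeta\Big\}.
\]
Take $\zeta=K_a^*\xi$ and sum over $a$. It follows that, for $T\succ0$, the inequality in (ii) says exactly that $\Gamma(T)\succeq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:test}}
Let $\Phi=\Phi_{A,\Om}$. It has $h$ Kraus operators. Its range is $\cS_A$, because $I,\Om_1,\dots,\Om_g$ are linearly independent. Since $I$ is in the range, $\Phi(I)\succ0$. The coefficient of $I$ in $\Phi(Z)$ is $\tr Z$, so $\Phi^*(I)\succ0$.

The cone $\Phi((M_m\otimes M_n)^+)$ consists of the matrices $(I\otimes V)^*L_A(\Om\otimes I)(I\otimes V)$ with $V$ arbitrary. By Lemma \ref{lem:cone}\eqref{it:cone} and \eqref{eq:pair},
\begin{equation}\label{eq:quot}
 \cD_A^\circ=\cD_\Om\iff\Phi_{A,\Om}\text{ is a quotient map}.
\end{equation}
The inequality in Theorem \ref{thm:quot}(ii) is invariant under congruence by $I\otimes f$ with $f$ invertible, so it is enough to test it on the matrices $T=L_A(X)$. By the theorems of Arveson and Choi \cite{Pau02}, Theorem \ref{thm:quot}(iii) holds if and only if there is a positive semidefinite $W\in M_d\otimes\End(\cW)$ with $W[A_l]=\Gamma(A_l)$ for $0\le l\le g$; cf.~\cite{HKM13}. This is the required semidefinite program, as $\dim\cW\le d(1+h^2)$ and $h\le dm$.\qed

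\section{Rational Extensions}\label{sec:rat}

In this section we prove the equivalence of items \eqref{it:dual} and \eqref{it:rat} of Theorem \ref{thm:main}. The main step is the following theorem.

\begin{theorem}\label{thm:section}
Let $\Phi$ as in \eqref{eq:kraus} be a quotient map with range $\cS$. There is a rational function $\sigma$ on the positive definite elements of the spaces $\cS(n)$ such that $\sigma(T)\succ0$ and $\Phi(\sigma(T))=T$.
\end{theorem}

The iteration \eqref{eq:iter} expresses a preimage of $T$ as an infinite series of rational functions. To stop after finitely many terms we must lift the remainder rationally, with a bound that does not deteriorate near the boundary of the cone or as $n$ grows. We first show that a certain idempotent can be chosen bounded at each point, and then that it can be chosen rationally.

\subsection{A bounded idempotent}
Let $K=(K_1\ \cdots\ K_h)$. Let $\cV\subset M_h\otimes\C^{1\times m}$ be the space of $h\times h$ arrays $(t_{ca})$ of row vectors for which there is a row vector $r$ with
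\begin{equation}\label{eq:V}
 \sum_at_{ca}K_a^*=rK_c^*\qquad(1\le c\le h).
\end{equation}
Consider the unital algebra
\[
 \cA=\{\lambda\in\End(M_h):\ (\lambda\otimes{\rm id})\cV\subset\cV\}.
\]
Let $\cT_n=\C^m\otimes M_h\otimes\C^n$ be the space of $h\times h$ arrays of vectors in $\C^m\otimes\C^n$. Operators on $\cT_n$ act on arrays of matrices column by column. Such an operator lies in $M_m\otimes\cA\otimes M_n$ if and only if it preserves
\[
 \cV_n=\C^m\otimes\cV\otimes\C^n\subset\cT_n\otimes\C^{1\times m}.
\]
Define $\mathbf K:\cT_n\to(\C^d\otimes\C^n)^h$ by $(\mathbf Kt)_a=\sum_cK_ct_{ca}$. For positive definite $Z\in M_m\otimes M_n$ and an operator $e$ on $\cT_n$, put $\|e\|_Z=\|Z^{-1/2}eZ^{1/2}\|$.

\begin{lemma}\label{lem:pointwise}
Suppose $\Phi$ is a quotient map, $T\in\cS(n)$ is positive definite and $Z=\Psi(T)$. There is an idempotent $e\in M_m\otimes\cA\otimes M_n$ with range $\ker\mathbf K$ such that $\|e\|_Z$ is bounded by a constant depending only on $h$.
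\end{lemma}

\begin{proof}
In this proof $\C^d\otimes\C^n$ carries the norm $\|T^{-1/2}\cdot\|$ and $\C^m\otimes\C^n$ the norm $\|Z^{-1/2}\cdot\|$. Each $K_a$ is then a contraction. By Theorem \ref{thm:quot}, the right inverse
\begin{equation}\label{eq:Kplus}
 K^+=\big(ZK_c^*\Phi(Z)^{-1}\big)_{c=1}^h
\end{equation}
of $K$ has norm at most $\sqrt h$.

Let $\mathcal G$ be the space of $h$-tuples $(G_a)$ from $\C^{d\times m}\otimes\C^n$ such that $\sum_aG_aK_a^*\in\cS\otimes\C^n$. Placing the $p$ elements of a basis of $\mathcal G$ side by side gives matrices $\widehat G_a\in\C^{d\times m}\otimes\C^{n\times p}$. Set
\[
 \Delta=\sum_a\widehat G_aK_a^*\in\cS\otimes\C^{n\times p},\qquad
 T'=\Phi\Big(\sum_b\widehat G_b^*T^{-1}\widehat G_b\Big)\in\cS(p).
\]
For $\xi\in\C^d\otimes\C^p$ let $\gamma(\xi)=(\widehat G_bK_a^*\xi)_{b,a}\in(\C^d\otimes\C^n)^{h\times h}$. Then $\|\gamma(\xi)\|^2=\langle T'\xi,\xi\rangle$. Also $\Delta=\tau\gamma$, where $\tau(y)=\sum_ay_{aa}$ has norm $\sqrt h$. Hence $\Delta^*T^{-1}\Delta\preceq hT'$. Since $\Phi$ is a quotient map,
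\[
 \begin{pmatrix}T&\Delta\\ \Delta^*&hT'\end{pmatrix}=\Phi\begin{pmatrix}Z_1&R\\R^*&Z_2\end{pmatrix}
 \quad\text{for some}\quad\begin{pmatrix}Z_1&R\\R^*&Z_2\end{pmatrix}\succeq0 .
\]
Lemma \ref{lem:psi} gives $Z_1\preceq hZ$, and so $R^*Z^{-1}R\preceq hZ_2$. Applying $\Phi$ yields
\[
 \sum_c\|RK_c^*\xi\|^2\le h^2\|\gamma(\xi)\|^2 .
\]
Thus $\theta(\gamma(\xi))=(RK_c^*\xi)_c$ defines a map of norm at most $h$ on the range of $\gamma$. It satisfies $K\theta=\tau$ there, because $\Phi(R)=\Delta$. Define $\theta$ to be $K^+\tau$ on the orthogonal complement of this range. Now $K\theta=\tau$ everywhere and $\|\theta\|\le2h$.

Write $\theta(y)_c=\sum_{b,a}\theta_{cba}y_{ba}$, and define $\rho:(\C^d\otimes\C^n)^h\to\cT_n$ by
\[
 (\rho x)_{ca}=\sum_b\theta_{cba}x_b .
\]
The identity $K\theta=\tau$ reads $\sum_cK_c\theta_{cba}=\delta_{ab}I$, so $\mathbf K\rho=I$. Next,
\[
 \sum_a(\rho\widehat G)_{ca}K_a^*=\sum_{b,a}\theta_{cba}\widehat G_bK_a^*=RK_c^*,
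\]
so $\rho\mathcal G\subset\cV_n$. On the other hand $\mathbf K\cV_n\subset\mathcal G$, as one sees by multiplying \eqref{eq:V} on the left by $K_c$ and summing. Therefore $e=I-\rho\mathbf K$ preserves $\cV_n$, and it has the stated properties.
\end{proof}

\subsection{A rational idempotent}
The algebra $\cA$ need not be self-adjoint, so an orthogonal projection cannot be used in place of $e$. The next lemma uses one modulo the radical and lifts it.

\begin{lemma}\label{lem:idem}
Let $e_0\in M_m\otimes\cA$ be idempotent. Call $e\in M_m\otimes\cA\otimes M_n$ admissible if $e_0e=e$ and $ee_0=e_0$. There is a rational function $e(Z)$ of the positive definite matrix $Z\in M_m\otimes M_n$, with admissible values, that has the following property. For each $c$ there is a $c'$, independent of $n$ and $Z$, such that if some admissible $e$ has $\|e\|_Z\le c$, then $\|e(Z)\|_Z\le c'$.
\end{lemma}

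\begin{proof}
Let $J$ be the radical of $\cA$, with $J^\nu=0$. Identify $\cB=\cA/J$ with a direct sum of matrix algebras. Let $q:\cA\to\cB$ be the quotient homomorphism and $s$ a linear right inverse. Let $P\in M_m\otimes\cB$ be the orthogonal projection onto the range of $q(e_0)$, and put
\[
 p(Z)=P\,(PZ^{-1}P+I-P)^{-1}PZ^{-1}\in M_m\otimes\cB\otimes M_n .
\]
This is an idempotent with the same range as $P$, and $Z^{-1/2}p(Z)Z^{1/2}$ is an orthogonal projection. Consider the equations
\begin{equation}\label{eq:lift}
 (1-e_0)x=0,\qquad q(x)=p(Z)
\end{equation}
for $x\in M_m\otimes\cA\otimes M_n$. For any admissible $e$, for instance $e=e_0$, the element $x=e\,s(p(Z))$ is a solution, and $\|x\|_Z\le\|s\|_{\rm cb}\|e\|_Z$.

Give $\cA$ and $\cB$ inner products, and regard $x$ as a linear map from $\C^m\otimes\C^n$ to $\C^m\otimes\cA\otimes\C^n$. The norm of this map is equivalent to $\|x\|$, uniformly in $n$, since both are equivalent to the largest norm of a coefficient of $x$ in a fixed basis of $\cA$. The equations \eqref{eq:lift} now read $Mx=y(Z)$. Here $y(Z)=(0,p(Z))$, and $M$ is the constant map $\xi\mapsto((1-e_0)\xi,q(\xi))$ on $\C^m\otimes\cA$, viewed as a map onto its range. The least squares solution
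\[
 x(Z)=ZM^*(MZM^*)^{-1}y(Z)
\]
is rational. For any solution $x$ we have $Z^{-1/2}x(Z)=\Pi Z^{-1/2}x$, where $\Pi=Z^{1/2}M^*(MZM^*)^{-1}MZ^{1/2}$ is an orthogonal projection. Hence $\|x(Z)\|_Z$ is at most a constant multiple of $c$.

Set $e(Z)=1-(1-x(Z))^\nu$. Since $e_0x(Z)=x(Z)$, we have $e_0e(Z)=e(Z)$. The element $w=(1-x(Z))e_0$ satisfies $w=e_0w$ and $q(w)=0$. Thus $(1-x(Z))^\nu e_0=w^\nu=0$, which says $e(Z)e_0=e_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:section}}
Let $e_0$ be the idempotent of Lemma \ref{lem:pointwise} for $n=1$ and $T=\Phi(I)$. The admissible elements are then the idempotents in $M_m\otimes\cA\otimes M_n$ with range $\ker\mathbf K$. Let $T\in\cS(n)$ be positive definite and $Z=\Psi(T)$. By Lemmas \ref{lem:pointwise} and \ref{lem:idem}, $\|e(Z)\|_Z$ is bounded independently of $n$ and $T$.

Given a self-adjoint $\Delta\in\cS(n)$, form the $h\times h$ arrays of elements of $M_m\otimes M_n$
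\[
 t=K^+\Delta(K^+)^*,\qquad t'=(1-e(Z))t,
\]
with $K^+$ as in \eqref{eq:Kplus}. Then $Kt'K^*=KtK^*=\Delta$.

Choose any $R_0$ with $\Phi(R_0)=\Delta$. The array $u=t-I_h\otimes R_0$ satisfies $KuK^*=0$. Projecting on the left onto $\ker K$ and its complement gives $u=u_1+u_2$ with $Ku_1=0$ and $u_2K^*=0$. The operator $1-e(Z)$ annihilates $u_1$. It preserves $\cV_n\otimes\C^{1\times n}$, which contains $I_h\otimes R_0+u_2$. Hence $t'\in\cV_n\otimes\C^{1\times n}$. That is, there is an $R\in M_m\otimes M_n$ with
\[
 \sum_at'_{ca}K_a^*=RK_c^*\qquad(1\le c\le h).
\]
It follows that $\Phi(R)=Kt'K^*=\Delta$. Multiplying on the right by $T^{-1}K_cZ$ and summing over $c$ gives
\[
 R=\sum_{c,a}t'_{ca}K_a^*T^{-1}K_cZ .
\]
So $R=R(T,\Delta)$ is rational. We have $\|Z^{-1/2}t_{ca}Z^{-1/2}\|\le h\|T^{-1/2}\Delta T^{-1/2}\|$, the norm $\|e(Z)\|_Z$ is bounded, and the matrices $T^{-1/2}K_aZ^{1/2}$ are contractions. Therefore
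\begin{equation}\label{eq:Rbound}
 \|Z^{-1/2}R(T,\Delta)Z^{-1/2}\|\le C\,\|T^{-1/2}\Delta T^{-1/2}\|
\end{equation}
with $C$ depending only on $\Phi$. Replacing $R$ by its real part, we may assume it is self-adjoint.

Choose $k\ge1$ with $C(1-\frac1{2h^2})^k<\frac1{2h}$. In the notation of \eqref{eq:iter}, let
\[
 \sigma(T)=\frac1{2h}\sum_{j=0}^{k-1}\Psi(T^{(j)})+R(T,T^{(k)}).
\]
This function is rational and $\Phi(\sigma(T))=T$. By \eqref{eq:decay} and \eqref{eq:Rbound}, $R(T,T^{(k)})\succ-\frac1{2h}\Psi(T)$. Hence $\sigma(T)\succ0$.\qed

\subsection{Items \eqref{it:dual} and \eqref{it:rat} of Theorem \ref{thm:main} are equivalent}
Suppose $\cD_A^\circ=\cD_\Om$. Then $\cD_\Om$ is bounded, and \eqref{eq:quot}, with the roles of $A$ and $\Om$ exchanged, shows that $\Phi_{\Om,A}$ is a quotient map. With $\sigma$ as in Theorem \ref{thm:section}, the function $W(Y)=\sigma(L_\Om(Y))$ satisfies item \eqref{it:rat}.

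The converse uses the theorem of Helton and McCullough \cite{HM12}, in the complex form proved in \cite[Section 4]{Kri19}. It states: \emph{if $p$ is a self-adjoint matrix-valued free polynomial with $p(0)=I$, and the set of $Y$ such that $p(tY)\succ0$ for $0\le t\le1$ is bounded and matrix convex, then its closure is a free spectrahedron.}

Let $W$ be as in item \eqref{it:rat}. Each rational expression has a linear pencil $L$ that is invertible wherever the expression is defined, the value of the expression there being $c^*L^{-1}b$ for constant matrices $b,c$. The usual inductive construction assigns to the inverse expression the pencil $\left(\begin{smallmatrix}L&b\\c^*&0\end{smallmatrix}\right)$. Let $f$ be the direct sum of these pencils over all subexpressions of $W^{-1}$. By Schur complements, $f(Y)$ is invertible exactly when the expression $W^{-1}$ is defined at $Y$.

In particular $f$ is invertible on the interior of $\cD_A^\circ$. Suppose it were invertible at a boundary point $Y$. By continuity $W(Y)$ would be an invertible element of $\cF_A(Y)$, and $Y$ would be interior. So $f$ is singular on the boundary. Normalize $f(0)=I$ and apply the quoted theorem to $p=f^*f$.\qed

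\section{Reflections and the Size of Absolute Extreme Points}\label{sec:size}

This section establishes the implication \eqref{it:dual}$\Rightarrow$\eqref{it:size} of Theorem \ref{thm:main}; the converse is trivial.

\begin{theorem}\label{thm:size}
Suppose $A\in\mS_d^g$ and $\cD_A^\circ=\cD_\Om$. If $\Om$ has minimal size $m$, then $m\le d^{8d^2}$.
\end{theorem}

We will encode the summands of $\Om$ as integer vectors that form a basis for the kernel of an integer matrix. The dimension and the entries of this matrix are controlled by $d$ alone. Throughout the section $\cD_A^\circ=\cD_\Om$, so that both $\cD_A$ and $\cD_\Om$ are bounded.

\subsection{Morphisms}
Write $V_X$ for the Hilbert space on which a tuple $X$ acts; it may be zero. For $Y\in\cD_\Om$ and $X\in\cD_A$ the matrix $L_Y(X)$ is positive semidefinite. Let
\[
 H(Y,X)=(V_Y\otimes V_X)/\ker L_Y(X),\qquad \rk(Y,X)=\dim H(Y,X).
\]
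This space carries the inner product induced by $L_Y(X)$. The class of $v\otimes x$ is written $v\cdot x$.

A \df{morphism} $X\to X'$ between points of $\cD_A$ is a linear map $f:V_X\to V_{X'}$ such that $I\otimes f$ maps $\ker L_A(X)$ into $\ker L_A(X')$. Equivalently,
\[
 (I\otimes f)^*L_A(X')(I\otimes f)\preceq cL_A(X)
\]
for some $c$. This inequality persists when $A$ is replaced by any $Y\in\mco(A)=\cD_\Om$. So $f$ induces maps $H(Y,X)\to H(Y,X')$. Symmetrically, a morphism $Y\to Y'$ between points of $\cD_\Om$ is a linear map $u$ such that $u\otimes I$ maps $\ker L_Y(\Om)$ into $\ker L_{Y'}(\Om)$. We write $\Hom$ for the vector space of morphisms, $\hom$ for its dimension, and $\Lin$ for the space of all linear maps. Isomorphism is much coarser than unitary equivalence: all interior points of $\cD_A(n)$ are isomorphic.

The following observations, and their counterparts for $\cD_\Om$, will be used freely.
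\begin{enumerate}[\rm (a)]
\item Let $X|_V$ be the compression of $X$ to a subspace $V$. The inclusion of $V$ is a morphism, and it identifies $H(Y,X|_V)$ with a subspace of $H(Y,X)$. A morphism into $X|_V$ is the same as a morphism into $X$ with range in $V$.
\item The spaces $H$ and $\Hom$ are additive over direct sums in each argument. If $\lambda:M\to M'$ is any linear map, then $I\otimes\lambda$ is a morphism $X\otimes I_M\to X\otimes I_{M'}$. In particular, the isomorphism class of a compression of $X\otimes I_M$ to a given subspace does not depend on the inner product of $M$.
\item If $e$ is an idempotent endomorphism of $X$, then $X\cong X|_{\operatorname{ran}e}\oplus X|_{\ker e}$. Since morphism spaces are finite dimensional, the Krull--Schmidt theorem applies. Each point is isomorphic to a direct sum of indecomposable points, unique up to order and isomorphism.
\end{enumerate}
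Let $\mathscr K(\cD_\Om)$ be the free abelian group on the isomorphism classes of indecomposable points of $\cD_\Om$, and let $[Y]$ be the class of $Y$ in it. Define $\mathscr K(\cD_A)$ likewise. The functions $\size$, $\hom$ and $\rk$ extend additively to these groups.

\subsection{Reflections}
The construction in this subsection is modeled on the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP73}. Fix any direct sum decompositions $A=\bigoplus_iA^i$ and $\Om=\bigoplus_j\Om^j$, where $A^i$ acts on $E_i$ and $\Om^j$ on $F_j$. For $Y\in\cD_\Om$ consider the mutually dual spaces
\[
 \mathbf F_Y=\bigoplus_j\Lin\big(F_j,H(Y,\Om^j)\big),\qquad
 \mathbf F_Y^*=\bigoplus_jF_j\otimes H(Y,\Om^j)^* .
\]
Send $v\in V_Y$ to the element $(f\mapsto v\cdot f)$ of $\mathbf F_Y$. This map is injective, because some state vanishes on all the $\Om_l$. We regard $V_Y$ as a subspace of $\mathbf F_Y$.

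The \df{reflection} $RY\in\cD_A$ of $Y$ is the compression of the tuple $\bigoplus_j\Om^j\otimes I$, acting on $\mathbf F_Y^*$, to the annihilator of $V_Y$. Exchanging the roles of $A$ and $\Om$ defines the reflection $R'X\in\cD_\Om$ of $X\in\cD_A$. Both operations respect isomorphisms and direct sums, so they induce homomorphisms between the two groups $\mathscr K$.

\begin{lemma}\label{lem:refl}
For $Y,Y'\in\cD_\Om$ and $X\in\cD_A$,
\begin{align}
 \rk(Y',RY)&=\sum_j\rk(Y',\Om^j)\rk(Y,\Om^j)-\hom(Y',Y),\label{eq:r1}\\
 \hom(X,RY)&=\sum_j\hom(X,\Om^j)\rk(Y,\Om^j)-\rk(Y,X),\label{eq:r2}\\
 [R'RY]+\sum_i\hom(A^i,Y)[A^i]&=[Y]+\sum_j\rk(Y,\Om^j)[R'\Om^j].\label{eq:r3}
\end{align}
The same identities hold with the roles of $A$ and $\Om$ exchanged.
\end{lemma}

\begin{proof}
The space $H(Y',RY)$ lies in $\bigoplus_jH(Y',\Om^j)\otimes H(Y,\Om^j)^*$. A functional on the latter is an element $\gamma$ of $\bigoplus_j\Lin(H(Y',\Om^j),H(Y,\Om^j))$. It annihilates $H(Y',RY)$ exactly when, for each $v'\in V_{Y'}$, the element $(f\mapsto\gamma(v'\cdot f))$ of $\mathbf F_Y$ lies in $V_Y$. This says that $\gamma$ is induced by a morphism $Y'\to Y$, necessarily unique. Thus the annihilator of $H(Y',RY)$ is $\Hom(Y',Y)$, which proves \eqref{eq:r1}.

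By (a), $\Hom(X,RY)$ is the kernel of the natural map
\[
 \bigoplus_j\Hom(X,\Om^j)\otimes H(Y,\Om^j)^*\longrightarrow H(Y,X)^* .
\]
Since $X$ is a compression of a direct sum of copies of the $\Om^j$, the maps $H(Y,X)\to H(Y,\Om^j)$ induced by morphisms have no common kernel. So the displayed map is onto, and \eqref{eq:r2} follows.

For \eqref{eq:r3} let $N_i=\bigoplus_j\Lin(H(A^i,\Om^j),H(Y,\Om^j))$, and define
\[
 \pi:\bigoplus_iE_i\otimes N_i\to\mathbf F_Y,\qquad \pi(e\otimes\gamma)=\big(f\mapsto\gamma(e\cdot f)\big).
\]
Let $\widetilde Y$ be the compression of $\bigoplus_iA^i\otimes I_{N_i}$ to $\pi^{-1}(V_Y)$. We show that both sides of \eqref{eq:r3} equal $[\widetilde Y]$.

By the first paragraph, $N_i/\Hom(A^i,Y)=H(A^i,RY)^*$. Choose complements, so that $N_i=\Hom(A^i,Y)\oplus N_i'$. The space $\pi^{-1}(V_Y)$ contains each $E_i\otimes\Hom(A^i,Y)$. Its intersection with $\bigoplus_iE_i\otimes N_i'$ is the kernel of the induced map into $\mathbf F_Y/V_Y=V_{RY}^*$, and this kernel is $V_{R'RY}$. Hence $[\widetilde Y]$ is the left side of \eqref{eq:r3}.

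Next, for $w\in\pi^{-1}(V_Y)$ and $f\in F_j$, the vector $\pi(w)\cdot f$ is the image of $w\cdot f\in\bigoplus_iH(A^i,\Om^j)\otimes N_i$ under evaluation. So $\pi$ restricts to a morphism $\widetilde Y\to Y$. The compression of $\widetilde Y$ to $\ker\pi$ is $\bigoplus_jR'\Om^j\otimes I_{H(Y,\Om^j)}$. It remains to find a right inverse of this morphism. Since $Y\in\mco(A)$, there are finitely many morphisms $u_s:Y\to A^{i_s}$ whose induced maps are jointly injective on each $H(Y,\Om^j)$. Choose $\gamma_s\in N_{i_s}$ with $\sum_s\gamma_s(u_sv\cdot f)=v\cdot f$ for all $v$ and $f$. Then $v\mapsto\sum_su_sv\otimes\gamma_s$ is a morphism $Y\to\widetilde Y$ and a right inverse of $\pi$. By (c), $[\widetilde Y]$ is the right side of \eqref{eq:r3}.
\end{proof}

From now on $\Om$ has minimal size, and $\Om^1,\dots,\Om^b$ are its irreducible summands. They are pairwise inequivalent absolute extreme points. By Lemma \ref{lem:cone}\eqref{it:inter} and Schur's lemma,
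\begin{equation}\label{eq:schur}
 \hom(\Om^j,\Om^k)=\delta_{jk}.
\end{equation}
For $A$ we use the decomposition with one summand, acting on $E=\C^d$. Put
\[
 \omega_j=\rk(A,\Om^j)[A]-[R'\Om^j]\in\mathscr K(\cD_\Om).
\]

\begin{prop}\label{prop:kernel}
The elements $\omega_1,\dots,\omega_b$ form a $\Z$-basis of the kernel of $R:\mathscr K(\cD_\Om)\to\mathscr K(\cD_A)$. Moreover $\hom(\omega_j,\omega_k)=\delta_{jk}$ and $\size\omega_j=\size\Om^j$.
\end{prop}

\begin{proof}
The mirror image of \eqref{eq:r2} says that $\hom(Y,\omega_k)=\rk(Y,\Om^k)$ for all $Y$. For $Y=0\in\cD_\Om(1)$ the two sides are $\size\omega_k$ and $\size\Om^k$. The mirror image of \eqref{eq:r1}, together with \eqref{eq:schur}, gives $\rk(\omega_j,\Om^k)=\delta_{jk}$. Hence $\hom(\omega_j,\omega_k)=\delta_{jk}$, and the $\omega_j$ are linearly independent. The mirror image of \eqref{eq:r3} gives $[RR'\Om^j]=\rk(A,\Om^j)[RA]$, that is, $R\omega_j=0$.

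Now suppose $Rx=0$. By \eqref{eq:r1}, $\hom(A,x)=\sum_j\rk(A,\Om^j)\rk(x,\Om^j)$. By \eqref{eq:r3},
\[
 x=\hom(A,x)[A]-\sum_j\rk(x,\Om^j)[R'\Om^j]=\sum_j\rk(x,\Om^j)\,\omega_j .\qedhere
\]
\end{proof}

\subsection{Two a priori bounds}
Let $\overline E$ be the conjugate Hilbert space of $E$. For $k=0,1$ let $Y^{(k)}\in\cD_\Om$ be the compression of $A\otimes I_{\overline E}$ to
\[
 \Big\{\sum_se_s\otimes\overline{e_s'}\in E\otimes\overline E:\ \sum_s\langle A_le_s,e_s'\rangle=0\ \text{ for }k\le l\le g\Big\}.
\]
These two tuples depend only on $A$ and have size at most $d^2$. The first lemma bounds the entries of the matrix of $R$, and the second bounds the number of its columns that matter.

\begin{lemma}\label{lem:entries}
For $Y\in\cD_\Om$, the number of indecomposable summands of $RY$, counted with multiplicity, is at most $d^2\size Y$.
\end{lemma}

\begin{proof}
For $X\in\cD_A$ let $\delta(X)=d\rk(A,X)-\rk(Y^{(1)},X)$. This is the codimension of $H(Y^{(1)},X)$ in $H(A,X)\otimes\overline E$. The annihilator of $H(Y^{(1)},X)$ consists of the linear maps $\gamma:H(A,X)\to E$ such that, for each $x\in V_X$, the operator $e\mapsto\gamma(e\cdot x)$ lies in $\spn\{A_1,\dots,A_g\}$. Thus $\delta(X)$ is the dimension of the space of $g$-tuples $\beta$ of row vectors with
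\[
 \ker L_A(X)\subset\ker\sum_{l=1}^gA_l\otimes\beta_l ,
\]
the dilation subspace of \cite{EH19}. By a Schur complement, $\beta$ lies in this space exactly when some nonzero multiple of $\beta$ is the off-diagonal row of a dilation of $X$ in $\cD_A$. It suffices to test the Arveson property on dilations by one row \cite[Lemma 3.5]{EHKM}. So $\delta(X)=0$ if and only if $X$ is an Arveson boundary point.

In particular $\delta(\Om^j)=0$, and \eqref{eq:r1} gives
\[
 \delta(RY)=\hom(Y^{(1)},Y)-d\hom(A,Y)\le d^2\size Y .
\]
As $\delta$ is additive, it remains to see that $\delta(X)\ge1$ for each nonzero summand $X$ of $RY$. Otherwise $X$ is an Arveson boundary point of $\mco(\Om)$, and so is a direct sum of copies of the $\Om^j$. But $\hom(\Om^j,RY)=0$ by \eqref{eq:r2} and \eqref{eq:schur}.
\end{proof}

\begin{lemma}\label{lem:support}
Each indecomposable summand of $R'\Om^j$ is isomorphic to a summand of $Y^{(0)}$.
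\end{lemma}

\begin{proof}
Write $Y=R'\Om^j$, $F=F_j$ and $H=H(A,\Om^j)$, and identify $H^*$ with $\overline H$. Thus $Y$ is a compression of $A\otimes I_{\overline H}$. Let $U=\Hom(Y,A)\subset E\otimes V_Y^*$. By (a),
\begin{align*}
 \Hom(Y,Y^{(0)})&=\Big\{\sum u_s\otimes\overline{e_s}\in U\otimes\overline E:\ \sum\langle A_lu_sv,e_s\rangle=0\text{ for }v\in V_Y,\ 0\le l\le g\Big\},\\
 \Hom(Y,Y)&=\Big\{\sum u_s\otimes\overline{\eta_s}\in U\otimes\overline H:\ \sum\langle u_sv\cdot f,\eta_s\rangle=0\text{ for }v\in V_Y,\ f\in F\Big\}.
\end{align*}
For fixed $f,f'\in F$, the form $\langle e\cdot f',e'\cdot f\rangle$ is a linear combination of the forms $\langle A_le,e'\rangle$, $0\le l\le g$. Hence
\[
 \pi_f(e\otimes\overline{e'})=e\otimes\overline{e'\cdot f}
\]
defines a morphism $\pi_f:Y^{(0)}\to Y$. We will show that the subspaces $\pi_f\circ\Hom(Y,Y^{(0)})$ span $\Hom(Y,Y)$. The identity of $Y$ then factors through a direct sum of copies of $Y^{(0)}$, and the lemma follows from (c).

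A linear functional on $U\otimes\overline H$ has the form $u\otimes\overline\eta\mapsto\langle\gamma u,\eta\rangle$ with $\gamma:U\to H$ linear. Suppose it annihilates all these subspaces. We must show that it annihilates $\Hom(Y,Y)$. By the description of $\Hom(Y,Y^{(0)})$, there are vectors $\alpha_l(f)\in V_Y$, which we may choose conjugate linear in $f$, such that
\[
 \langle\gamma u,e\cdot f\rangle=\sum_{l=0}^g\langle A_lu\,\alpha_l(f),e\rangle .
\]
In other words, there is a $\Delta\in\cS_A\otimes\Lin(V_Y^*,F)$ such that $\langle\Delta u,w\rangle=\langle\gamma u,[w]\rangle$ for $u\in U$ and $w\in E\otimes F$. Here $[w]$ is the class of $w$ in $H$. Let $V=V_Y^*\oplus F$. The matrix
\[
 T=\begin{pmatrix}\|\gamma\|^2I&\Delta^*\\ \Delta&L_A(\Om^j)\end{pmatrix}\in\cS_A\otimes\End(V)
\]
has a positive semidefinite compression to the subspace $\cU=U\oplus(E\otimes F)$ of $E\otimes V$.

\smallskip\noindent{\it Claim. Some positive semidefinite $T'\in\cS_A\otimes\End(V)$ has the same compression to $\cU$ as $T$.}
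\smallskip

By \eqref{eq:quot}, the compressions of such $T'$ form the image of a positive semidefinite cone under a completely positive map. So they form a closed convex cone. If the claim fails, there are $w_s\in\cU$ and signs $\epsilon_s$ such that the functional
\[
 \varphi(T')=\sum_s\epsilon_s\langle T'w_s,w_s\rangle
\]
is positive on the operator system $\cS_A\otimes\End(V)$, while $\varphi(T)<0$. Extend $\varphi$ to a positive functional on $\End(E\otimes V)$. This gives vectors $w'_t\in E\otimes V$ with $\varphi(T')=\sum_t\langle T'w_t',w_t'\rangle$ on the operator system.

Regard vectors in $E\otimes V$ as maps $V_Y\oplus F^*\to E$. The agreement of the two formulas for $\varphi$ means that $\sum_tw_t'^*A_lw_t'=\sum_s\epsilon_sw_s^*A_lw_s$ for $0\le l\le g$. Let $u_s\in U$ and $u_t'$ be the restrictions of $w_s$ and $w_t'$ to $V_Y$. Then
\[
 \sum_t(u_t'\otimes I)^*L_A(\Om)(u_t'\otimes I)=\sum_s\epsilon_s(u_s\otimes I)^*L_A(\Om)(u_s\otimes I).
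\]
The right side vanishes on $\ker L_Y(\Om)$, and hence so does each term on the left. Thus $u_t'\in U$ and $w_t'\in\cU$. But then $\varphi(T)\ge0$. This contradiction proves the claim.

By Lemma \ref{lem:cone}, $T'=(I\otimes\psi)^*L_A(X)(I\otimes\psi)$ with $X\in\cD_A$ and $\psi=(\psi_1\ \ \psi_2)$. The lower right corner of $T'$ is $L_A(\Om^j)$, so the same lemma gives $\psi_2\Om^j=X\psi_2$. The lower left corner of $T'$ is therefore $L_A(\Om^j)(I\otimes\psi_2^*\psi_1)$. Comparing with $T$ on $\cU$ shows that $\gamma u=[(I\otimes\psi_2^*\psi_1)u]$ for $u\in U$. Write $\psi_2^*\psi_1\in\Lin(V_Y^*,F)$ as $\sum_tv_t\otimes f_t$. Then $\gamma u=\sum_tuv_t\cdot f_t$, and the functional annihilates $\Hom(Y,Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}
Let $Y_1,\dots,Y_p$ represent the isomorphism classes of indecomposable summands of $A\oplus Y^{(0)}$, and let $N=\sum_\alpha\size Y_\alpha$. Since $d\ge2$,
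\[
 p\le N\le d+d^2\le\tfrac32d^2 .
\]
Identify the subgroup generated by the $[Y_\alpha]$ with $\Z^p$. By Lemma \ref{lem:support} it contains the $\omega_j$. Let $G$ be the $p\times b$ matrix with columns $\omega_j$, and let $M$ be the matrix of the restriction of $R$ to $\Z^p$. By Lemma \ref{lem:entries}, the entries of $M$ are nonnegative integers with sum at most $d^2N$. By Proposition \ref{prop:kernel}, the columns of $G$ are a basis of the lattice $\Z^p\cap\ker M$.

This lattice has the same covolume as the lattice $\Z^p\cap(\ker M)^\perp$, which contains $p-b$ independent rows of $M$. Hadamard's inequality gives
\begin{equation}\label{eq:covol}
 \det(G^*G)^{1/2}\le(d^2N)^{p-b}.
\end{equation}
Since $0\le\hom(Y_\alpha,Y_\beta)\le\size Y_\alpha\size Y_\beta$, every $x\in\mathbb R^p$ satisfies $\hom(x,x)\le N^2\|x\|^2$. On the other hand $\hom(Gc,Gc)=\|c\|^2$ for $c\in\mathbb R^b$. So each singular value of $G$ is at least $1/N$, and \eqref{eq:covol} yields $\|G\|\le(d^2N)^{p-b}N^{b-1}$. Finally,
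\[
 m=\size\Big(\sum_j\omega_j\Big)\le N\sqrt b\,\|G\|\le(d^2N)^p\le(d^5)^{3d^2/2}\le d^{8d^2},
\]
as required.\qed

\section{Extensions of Maximal Determinant}\label{sec:det}

Here we finish the proof of Theorem \ref{thm:main} by showing that items \eqref{it:dual} and \eqref{it:det} are equivalent.

A positive definite $W\in\cF_A(Y)$ maximizes the determinant exactly when the transpose of $W^{-1}$ lies in $\cS_A(n)$. After transposing, and using congruences by $I\otimes f$ to remove the normalization $W[I]=I$, item \eqref{it:det} takes the following form: for all $n$ and all positive definite $T\in\cS_A(n)$,
\begin{equation}\label{eq:center}
 W\succeq0\ \text{ and }\ W-T^{-1}\perp\cS_A(n)\quad\Longrightarrow\quad W\preceq\kappa T^{-1}.
\end{equation}

\begin{lemma}\label{lem:rank}
Assume \eqref{eq:center}. Let $T=T_1+\dots+T_r$, where the $T_i\in\cS_A(n)^+$ are nonzero and have mutually orthogonal ranges. If every $T'\in\cS_A(n)$ with $0\preceq T'\preceq\kappa T$ is a linear combination of the $T_i$, then $\rank T\le\kappa$.
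\end{lemma}

\begin{proof}
Let $\rho_i=\rank T_i$ and $\rho=\sum\rho_i$. Choose $\xi_i$ in the range of $T_i$ with $\|\xi_i\|^2=\rho_i/\rho$, and put $v=T^{1/2}\sum\xi_i$. For $\epsilon>0$ let $T_\epsilon=T+\epsilon I$, so that $\langle T_\epsilon^{-1}v,v\rangle\le1$. Semidefinite duality, with the strictly feasible point $W=T_\epsilon^{-1}$, gives
\begin{multline*}
 \min\{\tr(T_\epsilon^{-1}T'):T'\in\cS_A(n),\ T'\succeq vv^*\}\\
 =\max\{\langle Wv,v\rangle:W\succeq0,\ W-T_\epsilon^{-1}\perp\cS_A(n)\}\le\kappa .
\end{multline*}
A minimizer is at most $\kappa T_\epsilon$. Let $T'$ be a limit point of the minimizers as $\epsilon\to0$. Then $vv^*\preceq T'\preceq\kappa T$. Since $T_\epsilon^{-1}$ increases as $\epsilon$ decreases, also $\tr(T_\epsilon^{-1}T')\le\kappa$ for every $\epsilon>0$.

Write $T'=\sum c_iT_i$. The trace bound gives $\sum c_i\rho_i\le\kappa$. The inequality $vv^*\preceq T'$ gives $c_i>0$ and $\sum\rho_i/c_i\le\rho$. By the Cauchy--Schwarz inequality, $\rho^2\le\kappa\rho$.
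\end{proof}

\begin{proof}[Proof that items \eqref{it:dual} and \eqref{it:det} are equivalent]
Suppose $\cD_A^\circ=\cD_\Om$, and let $\Phi=\Phi_{A,\Om}$. For $W$ and $T$ as in \eqref{eq:center} we have $\Phi^*(W)=\Phi^*(T^{-1})$. Apply Lemma \ref{lem:psi}(2) to $\Phi^*$ and then use Theorem \ref{thm:quot}:
\[
 W\preceq h\,\Phi(\Psi(T))^{-1}\preceq h^2T^{-1}.
\]

Conversely, assume \eqref{eq:center}. By Lemma \ref{lem:rank} with $r=1$, each extreme ray of $\cS_A(n)^+$ has rank at most $\kappa$. Every element of this cone is a sum of elements of extreme rays. So, by Lemma \ref{lem:cone}\eqref{it:cone}, $\cD_A$ is the matrix convex hull of its points of size at most $d\kappa$. Kriel \cite[Section 6]{Kri19} proved that a compact matrix convex set generated by one of its levels is the matrix convex hull of its absolute extreme points. It remains to bound the number of these.

Let $\Om$ be the direct sum of $r$ pairwise inequivalent absolute extreme points. It is an Arveson boundary point \cite[Lemma 3.6]{EHKM}. By Lemma \ref{lem:cone}, each $T'\in\cS_A(n)^+$ dominated by a multiple of $L_A(\Om)$ equals $(I\otimes f^*f)L_A(\Om)$, where $f^*f$ commutes with $\Om$. By Schur's lemma $f^*f$ is scalar on each summand. Thus Lemma \ref{lem:rank} applies to $T=L_A(\Om)$, and $r\le\rank L_A(\Om)\le\kappa$. For $r$ maximal, $\cD_A=\mco(\Om)$, and \eqref{eq:pair} gives item \eqref{it:dual}.
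\end{proof}

\begin{remark}
The proof shows that the best constant $\kappa$ lies between $h$ and $h^2$, where $h=\rank L_A(\Om)$ and $\Om$ is a minimal defining tuple for $\cD_A^\circ$.
\end{remark}

\section{Applications}\label{sec:app}

Subsections \ref{ssec:decide} and \ref{ssec:elim} prove the two corollaries stated in the introduction. Subsection \ref{ssec:exp} shows that the dual pencil can be exponentially large.

\subsection{Proof of Corollary \ref{cor:decide}}\label{ssec:decide}
Boundedness of $\cD_A$ is equivalent to boundedness of $\cD_A(1)$. By Theorem \ref{thm:test}, for fixed $d$, $g$ and $m$, the relation $\cD_A^\circ=\cD_\Om$ between $A\in\mS_d^g$ and $\Om\in\mS_m^g$ is expressed by an explicit first order formula over the real field. The formula quantifies over the Kraus operators of $\Phi_{A,\Om}$ and the variables of the semidefinite program. By Theorem \ref{thm:size} only the values $m\le d^{8d^2}$ need be considered. The assertions now follow from the Tarski--Seidenberg theorem and its effective form \cite{BPR06}.\qed

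\subsection{Proof of Corollary \ref{cor:elim}}\label{ssec:elim}
Suppose first that the span of the $B_k$ contains a nonzero positive semidefinite matrix. After a congruence and a linear change of unknowns, $B_1=I_r\oplus0$. Let $Q'$ and $B'$ be the lower right corners of $Q$ and of $(B_2,\dots,B_c)$. If $X$ solves \eqref{eq:elim}, then $X'=(X_2,\dots,X_c)$ solves $Q'+\Lambda_{B'}(X')\succ0$. Conversely, given such an $X'$, let $S\in M_r\otimes M_n$ be the Schur complement of that corner in $Q+\sum_{k\ge2}B_k\otimes X_k$, and put
\[
 X_1=I+r\sum_{i=1}^r(S^2)_{ii}.
\]
Then $S+I_r\otimes X_1\succeq S+I+S^2\succ0$, so $X$ solves \eqref{eq:elim}. Therefore $B$ has an elimination lemma of a given size, or a rational solution, exactly when $B'$ does. This reduction is effective and lowers $d$.

We may thus assume that $d\ge1$ and that the span contains no nonzero positive semidefinite matrix. Then $\{C\in M_d:B_k[C]=0\text{ for all }k\}$ contains a positive definite matrix. After a congruence, this space has a basis $I,A_1,\dots,A_g$ with the $A_l$ self-adjoint and traceless. Solving \eqref{eq:elim} amounts to finding $W\succ0$ with
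\[
 W[A_l]=Q[A_l]\qquad(0\le l\le g),
\]
and a solution $X$ is then a linear function of $W-Q$. If $g=0$, the trace is an elimination lemma and $W=\frac1dI\otimes Q[I]$ is a solution. Otherwise $\cD_A$ is bounded, and we show that each of the two conditions in the corollary is equivalent to $\cD_A^\circ$ being a free spectrahedron.

If $\cD_A^\circ=\cD_\Om$, then $\cL=\Phi_{\Om,A}$ is a quotient map. By Theorem \ref{thm:section} it is an elimination lemma, and $W=\sigma(\cL(Q))$ gives a rational solution.

For the converses, choose a self-adjoint affine linear pencil $Q(Y)$ with $Q(0)=\frac1dI$, $Q(Y)[I]=I$ and $Q(Y)[A_l]=Y_l$. Then $Q(Y)\in\cE_B$ exactly when $Y$ is interior to $\cD_A^\circ$. If $\cL$ is an elimination lemma, this interior is the set where $\cL(Q(Y))\succ0$, so $\cD_A^\circ$ is a free spectrahedron. If $X(Q)$ is a rational solution, then $W(Y)=Q(Y)+\Lambda_B(X(Q(Y)))$ satisfies Theorem \ref{thm:main}\eqref{it:rat}.

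The size bound and the decidability follow from Theorem \ref{thm:size} and Corollary \ref{cor:decide}.\qed

\begin{example}
By Ando's theorem \cite{And73}, a matrix $T$ has numerical radius less than $1$ if and only if
\[
 \begin{pmatrix}I+X&T\\T^*&I-X\end{pmatrix}\succ0
\]
for some self-adjoint $X$. The free spectrahedron attached to this inequality is the spin disk. It has a real defining tuple and its first level is a disk, so its polar dual is not a free spectrahedron \cite[Corollary 6.3]{EHKM}. By Theorem \ref{thm:main}, no rational function of $T$ and $T^*$ supplies such an $X$ for all these $T$.
\end{example}

\subsection{Exponentially large extreme points}\label{ssec:exp}
Fix $r\ge1$. Let $\cS\subset M_{3r}$ be the operator system whose self-adjoint elements are
\begin{equation}\label{eq:chain}
 \bigoplus_{t=1}^r\begin{pmatrix}a_{t-1}&0&b_{t1}\\0&a_{t-1}&b_{t2}\\b_{t1}^*&b_{t2}^*&a_t\end{pmatrix},
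\end{equation}
with $a_t$ real and $b_{ti}$ complex. Self-adjoint elements of $\cS(n)$ have the same form, with matrix entries. Choose a basis $I,A_1,\dots,A_g$ of $\cS$ with the $A_l$ self-adjoint and traceless.

\begin{prop}\label{prop:exp}
The polar dual of $\cD_A$ is a free spectrahedron, and each of its defining tuples has size at least $2^{r+1}-1$.
\end{prop}

\begin{proof}
For $0\le u\le r$ consider the Hilbert space with orthonormal basis $(e_w)$, indexed by the words in $\{1,2\}$ of length at most $r-u$. Let $T^u$ be the matrix \eqref{eq:chain} with entries
\[
 a_t^u=\sum_{|w|=t-u}e_we_w^*,\qquad b_{ti}^u=\sum_{|w|=t-u-1}e_we_{wi}^* .
\]
Then $b^u_{ti}=a^u_{t-1}b^u_{ti}$, and $a_t^u\succeq\sum_i(b^u_{ti})^*a^u_{t-1}b^u_{ti}$ with equality unless $t=u$. So $T^u\succeq0$.

Let $T\in\cS(n)$ be positive definite, with entries $a_t$ and $b_{ti}$. Put $z_{ti}=a_{t-1}^{-1}b_{ti}$, $c_0=a_0$ and $c_t=a_t-\sum_iz_{ti}^*a_{t-1}z_{ti}\succ0$. Define
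\[
 V_u=\sum_{w=i_1\cdots i_k}e_w\otimes c_u^{1/2}z_{u+1,i_1}\cdots z_{u+k,i_k}.
\]
Induction on $t$ gives $T=\sum_uV_u^*(T^u\otimes I)V_u$. By Lemma \ref{lem:cone}\eqref{it:cone}, the interior of $\cD_A$ is contained in the matrix convex hull of finitely many points of $\cD_A$. This hull is closed, so it is all of $\cD_A$, and the first assertion follows from \eqref{eq:pair}.

Now suppose $\cD_A=\mco(\Om)$. Then $T^0$ is a sum of matrices $T'=(I\otimes f)^*L_A(\Om)(I\otimes f)$. Choose one whose entry $a_0'$ is nonzero. Since $0\preceq T'\preceq T^0$ and $a_0^0$ has rank one, $a_0'=\lambda a_0^0$ with $\lambda>0$. The vectors $(-b^0_{t1}\xi,-b^0_{t2}\xi,\xi)$ lie in the kernel of the $t$-th block of $T^0$, and hence in that of $T'$. Therefore
\[
 b'_{ti}=a'_{t-1}b^0_{ti},\qquad a_t'=\sum_i(b'_{ti})^*b^0_{ti}.
\]
By induction $T'=\lambda T^0$. As $\sum_ta_t^0=I$, the map $f$ is injective, and its domain has dimension $2^{r+1}-1$.
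\end{proof}

\begin{remark}
We do not know whether the bound $d^{8d^2}$ can be lowered to $C^d$, or whether the size of a minimal $\Om$ can be bounded in terms of $g$ alone. Unlike the test of Theorem \ref{thm:test}, the algorithm of Corollary \ref{cor:decide} is far from efficient.
\end{remark}

\end{document}
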